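\documentclass[leqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Closed $3$-manifolds containing a universal knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston showed that all closed oriented $3$-manifolds are covers of $S^3$ branched along one link, and N\'u\~nez found a link in $S^2\times S^1$ which does the same for all those with positive first Betti number. We determine every base for which such a theorem holds. A closed oriented $3$-manifold $M$ contains a link along which every $3$-manifold dominating $M$ is a branched cover if and only if $\pi_1(M)$ is virtually free, and the link can then be taken to be a hyperbolic knot. We also solve two problems of Gonz\'alez-Acu\~na, Guzm\'an-Trist\'an, Rodr\'iguez Migueles and Rodr\'iguez-Viorato. In particular, we identify the branched covers of $\RP^3\#\RP^3$.
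\end{abstract}

\maketitle

\section{Introduction.}

\textit{Universal links} were introduced by Thurston \cite{Th}, who found a link in $S^3$ such that every closed oriented $3$-manifold is a cover of $S^3$ branched along it. Hilden, Lozano and Montesinos \cite{HLM1,HLM2} showed that the link can be replaced by a knot, and in fact by the figure-eight knot.

Other bases have fewer branched covers. Berstein and Edmonds \cite{BE} proved that a closed oriented $3$-manifold is a branched cover of $S^2\times S^1$ if and only if its first Betti number is positive, and N\'u\~nez \cite{Nu} proved that one branch link suffices for all these manifolds. Recently Gonz\'alez-Acu\~na, Guzm\'an-Trist\'an, Rodr\'iguez Migueles and Rodr\'iguez-Viorato \cite{GGRR} showed that Thurston's statement holds precisely for spherical bases. They asked for which bases N\'u\~nez's statement holds, and which manifolds are branched covers of $\RP^3\#\RP^3$.

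These results have a common form. We say that $N$ \textit{dominates} $M$ if there is a map $N\to M$ of positive degree. We call a link $L\subset M$ \textit{universal for $M$} if every closed oriented $3$-manifold dominating $M$ is a branched cover of $M$ with branch set exactly $L$. For spherical $M$ this is Thurston's notion, and for $S^2\times S^1$ it is N\'u\~nez's. In this paper we decide which manifolds contain such a link.

\begin{theorem}\label{thm:main}
For a closed, connected, oriented $3$-manifold $M$, the following conditions are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ is virtually free, that is, $M$ is a connected sum of spherical manifolds and copies of $S^2\times S^1$;
\item some hyperbolic knot in $M$ is universal for $M$;
\item some link in $M$ is universal for $M$;
\item every closed oriented $3$-manifold dominating $M$ is a branched cover of $M$.
\end{enumerate}
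\end{theorem}

The main part is that (1) implies (2). The theorems quoted above concern bases with finite or infinite cyclic fundamental group. Theorem \ref{thm:main} applies also to $\#^r(S^2\times S^1)$, to connected sums of lens spaces and to connected sums of Poincar\'e spheres. A hyperbolic knot in $M\neq S^3$ does not lie in a ball, so the theorem answers \cite[Question 5.5]{GGRR}, which asks for such universal knots in spherical manifolds. The following corollaries solve \cite[Problems 5.1 and 5.3]{GGRR}.

\begin{corollary}\label{cor:betti}
A closed orientable $3$-manifold $M$ contains a link $L$ such that every closed orientable $3$-manifold with $b_1>0$ is a cover of $M$ with branch set $L$ if and only if $M$ is spherical, $S^2\times S^1$ or $\RP^3\#\RP^3$.
\end{corollary}

\begin{corollary}\label{cor:rp3}
A closed orientable $3$-manifold $N$ is a branched cover of $\RP^3\#\RP^3$ if and only if
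\begin{enumerate}
\item $b_1(N)>0$, or
\item there is a nonzero $w\in H^1(N;\Z/2)$ with $w^3=0$ whose double cover has $b_1>0$.
\end{enumerate}
One hyperbolic knot serves as the branch set for all these manifolds.
\end{corollary}

The classical constructions over $S^3$ repeatedly add a trivial sheet to a covering. Over $M$ this operation adds a connected summand $M$ to the cover, so we proceed differently. We perform Dehn surgery on a cover by cutting it along a surface and inserting another cover of $M$. We then show that all the surgeries we need can be assembled from translates of finitely many knots in a doubly periodic manifold. Two ideas come from \cite{HLM1} (see also \cite{CE}): making room by a doubly periodic cover, which there is branched along the Hopf link, and passing from a link to a knot by a self-covering.

In Section 2 we recall covering moves, open books and some facts on surgery and $3$-manifolds. In Section 3 we construct a branch link, convert it into a hyperbolic knot, and prove the results above.

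We work in the PL category. Unless stated otherwise, $3$-manifolds are closed, connected and oriented. We assume familiarity with Kirby calculus \cite[Chapter 5]{GS}.

\section{Preliminaries.}

\subsection{Branched coverings and covering moves.}

A map $f:N\to M$ is a \textit{branched covering} if it is locally given, in oriented charts, by $(z,t)\mapsto(z^m,t)$, and the set $R(f)$ of points with $m\ge2$ is mapped onto a link $B(f)$, the \textit{branch set}. It is \textit{simple} if the monodromy of each meridian of $B(f)$ is a transposition. A map is \textit{primitive} if it is surjective on fundamental groups.

\begin{theorem}[Edmonds \cite{Ed}]\label{thm:edmonds}
A primitive map of degree at least $3$ between closed, connected, oriented $3$-manifolds is homotopic to a simple branched covering.
\end{theorem}

Let $f$ be a primitive simple branched covering. A path in $M-B(f)$ defines a bijection between the fibers over its ends, which we call its \textit{transport}. The kernel of $\pi_1(M-B(f))\to\pi_1(M)$ is generated by meridians, and it acts transitively on a fiber because $f$ is primitive. A transitive group generated by transpositions is the symmetric group. Hence:
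\begin{itemize}
\item[$(*)$] Every path in $M-B(f)$ is homotopic in $M$, relative to its ends, to a path with any prescribed transport.
\end{itemize}

We use two standard moves, due to Montesinos \cite{Mo}. Each takes place in a ball meeting $B(f)$ in two parallel trivial strands.

If the monodromies of the strands are $(1\,2)$ and $(2\,3)$, we may insert three half twists. This is the \textit{Montesinos move}.

If they are $(1\,2)$ and $(3\,4)$, we may insert a full twist. We call this a \textit{free crossing change}. Its effect on $f^{-1}(B(f))$ is as follows. The lifts of the first strand to the sheets $3,4$ exchange their upper ends, and so do the lifts of the second strand to the sheets $1,2$. In every other sheet the two lifts receive a full twist.

In both moves the preimage of the ball is a disjoint union of balls before and after, and the covering of the boundary sphere is unchanged. So $N$ is unchanged and $f$ changes by a homotopy.

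\begin{lemma}\label{lem:null}
A primitive map of degree at least $3$ is homotopic to a simple branched covering whose branch set is a null-homotopic knot.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:edmonds}. By $(*)$, we can bring any two strands of the branch set together along an arc in any homotopy class and perform a Montesinos move. The strands may be laid side by side with equal or with opposite orientations, so both ways of reconnecting them occur. We first use such moves to make the branch set a knot, representing $\gamma\in\pi_1(M)$.

Join two nearby points of the knot by an arc representing $\beta\in\pi_1(M)$, and use the reconnection which reverses the short arc between them. The new branch set is a knot representing $\gamma\beta^2$. The sign of the monodromy is a homomorphism to $\Z/2$ which is nontrivial on the meridian, so $\gamma$ vanishes in $H_1(M;\Z/2)$. Thus $\gamma$ is a product of squares, and finitely many moves make it trivial.
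\end{proof}

\subsection{Open books and grafting.}\label{sec:graft}

Surfaces will be compact, connected and oriented, with nonempty boundary. We write $\OB(F,\psi)$ for the open book with page $F$ and monodromy $\psi$, and regard $F$ as embedded in it with the binding as boundary. The boundary connected sum $\natural$ of pages corresponds to the connected sum of manifolds.

Every $3$-manifold has an open book whose binding is a null-homotopic knot. Indeed, take any open book, cut its page into a disk by disjoint arcs, and plumb a Hopf band along each arc. The cores of the Hopf bands are null-homotopic, so the new binding is a knot homotopic to the boundary of this disk.

Let $f_i:Y_i\to M$, $i=1,2$, be branched coverings. Suppose that a surface $A$ is embedded in both $Y_i-R(f_i)$, and that $f_1|A=f_2|A$ is an embedding. Cut both manifolds along $A$, and glue the positive side of each cut to the negative side of the other. We call this \textit{grafting} $Y_2$ to $Y_1$ along $A$. The maps $f_i$ fit together, and the resulting map has local degree $2$ along $\del A$. It is a branched covering provided that $B(f_1)\cup B(f_2)\cup f_1(\del A)$ lies in a link.

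Suppose that $Y_2=\OB(A,\varphi)$ with page $A$. Then $Y_2$ cut along $A$ is a product. Hence grafting cuts $Y_1$ along $A$ and reglues it by $\varphi$. If $\varphi$ is the right-handed Dehn twist $\tau_c$, this is surgery on $c$ with framing one less than that given by $A$.

\subsection{Surgery.}

The following is a form of a theorem of Cochran, Gerges and Orr \cite{CGO}.

\begin{lemma}\label{lem:surgery}
Let $N_0\to M$ and $N\to M$ be primitive maps of the same positive degree. Then $N$ is obtained by surgery on a framed link in $N_0$ whose components have null-homotopic images in $M$.
\end{lemma}

\begin{proof}
Since $\Omega_3(M)\cong H_3(M)$, the maps extend over a connected oriented cobordism $W$ from $N_0$ to $N$. Decompose $W$ into handles of index $1$, $2$ and $3$. By primitivity, the core of each $1$-handle can be closed up in $N_0$ to a circle with null-homotopic image in $M$. Surgery on this circle trades the $1$-handle for a $2$-handle, and the map extends over the new cobordism. Turning $W$ upside down, we trade the $3$-handles in the same way. The attaching circles of the $2$-handles form the required link.
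\end{proof}

Suppose that a component of a framed link is the framed band sum of $K'$ and $K''$ along a short band. \textit{Pinching} the band means replacing this component by $K'\cup K''\cup O$, where $O$ is a small $0$-framed circle at the place of the band, linking each of $K'$ and $K''$ once. Pinching does not change the result of surgery: slide $K'$ over $K''$ along the band, and then cancel $K''$ against its $0$-framed meridian $O$.

\subsection{Facts on $3$-manifolds.}\label{sec:facts}

By geometrization, $\pi_1(M)$ is residually finite, and it is virtually free if and only if no prime summand of $M$ is aspherical (see \cite{AFW}). We also use the following results.

\begin{theorem}[Hirshon \cite{Hi}]\label{thm:hirshon}
Let $\phi$ be an endomorphism of a finitely generated residually finite group $G$, with image of finite index. Then $\phi$ is injective on $\phi^k(G)$ for some $k$.
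\end{theorem}

A compact orientable $3$-manifold with nonempty boundary, other than a ball, is \textit{excellent} if it is irreducible, boundary irreducible, anannular and atoroidal.

\begin{theorem}[Myers {\cite[Theorem 1.1, Lemma 2.1]{My}}]\label{thm:myers}
Let $E$ be a compact, connected, orientable $3$-manifold whose boundary is a nonempty union of tori.
\begin{enumerate}
\item Every proper arc in $E$ is homotopic, relative to its ends, to an arc with excellent exterior.
\item Let $E'$ be $E$ cut along a proper pair of pants $P$. If $E'$ is excellent, and the two copies of $P$ and the rest of $\del E'$ are incompressible in $E'$, then $E$ is excellent.
\end{enumerate}
\end{theorem}

\section{Main Results.}

To graft two coverings we have to make them agree on a surface. The first lemma shows that homotopy is the only obstruction.

\begin{lemma}\label{lem:position}
Let $f:Y\to M$ be a simple branched covering with $R(f)\ne\emptyset$, let $A\subset Y$ be a surface, and let $j:A\to M$ be an embedding homotopic to $f|A$. Then there are homeomorphisms $\alpha$ of $M$ and $\beta$ of $Y$, isotopic to the identity, such that $f'=\alpha\circ f\circ\beta$ satisfies
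\[
f'|A=j,\qquad j(A)\cap B(f')=\emptyset .
\]
\end{lemma}

\begin{proof}
Regard $A$ as a disk with bands. Call an embedding $\iota:A\to Y$ \textit{good} if it is isotopic to the inclusion and $f\iota$ is an embedding missing $B(f)$. Good embeddings exist: shrink $A$ towards a spine in general position. By isotopy extension, it suffices to find a good $\iota$ with $f\iota$ isotopic to $j$ in $M$. Homotopic embeddings of $A$ differ by isotopies, crossing changes of bands and full twists of bands. We realize the last two operations by isotopies of $\iota$.

A crossing change pushes a finger of a band from $f(x)$ along an arc $\gamma$ and through a band at $f(y)$, where $x,y\in\iota(A)$. We may assume that $\gamma$ misses $B(f)$. Lift $\gamma$ starting at $x$. If the lift does not end at $y$, it meets $\iota(A)$ only in $x$, and the finger move lifts to an isotopy.

Suppose that the lift ends at $y$. Choose a generic path in $Y$ from the lift to $R(f)$. Insert into $\gamma$ the lasso which follows the image of this path, goes around $B(f)$ and returns. This changes $\gamma$ by an isotopy in the complement of $f\iota(A)$, so it defines the same crossing change. The new lift changes sheets along the lasso and therefore does not end at $y$.

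To add a twist, push a finger of a band along a generic path to a point of $R(f)$, where $f(z,t)=(z^2,t)$. Lay its tip flat in the plane $t=0$ and push it across $z=0$. The image of the tip acquires a curl. A small perturbation in the $t$-direction makes the image embedded, with either sign of the crossing. In $M$ this adds a full twist of either sign to the band.
\end{proof}

From here through Lemma \ref{lem:knot} we assume that $\pi_1(M)$ is virtually free. The hypothesis enters through the next lemma.

\begin{lemma}\label{lem:h}
There are an open book $M=\OB(F,\psi)$ and a simple branched covering
\[
h:Z=\OB(F,\mathrm{id})\longrightarrow M
\]
such that $h|F$ is homotopic to the inclusion $F\subset M$, and both $\del F$ and $B(h)$ are null-homotopic knots in $M$.
\end{lemma}

\begin{proof}
Write $M=P_1\#\cdots\#P_s$ with each $P_i$ spherical or $S^2\times S^1$. Choose an open book of $P_i$ with page $F_i$ whose binding is a null-homotopic knot, and put $Z_i=\OB(F_i,\mathrm{id})$. Let $e\ge3$ be a common multiple of the orders of the finite groups $\pi_1(P_i)$.

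There is a map $u_i:Z_i\to P_i$ of degree $e$ which induces the natural surjection $\pi_1(Z_i)=\pi_1(F_i)\to\pi_1(P_i)$. If $P_i$ is spherical, take the projection $Z_i\to F_i\subset P_i$, which has degree $0$, and modify it in a ball by a map $S^3\to P_i$ of degree $e$. If $P_i=S^2\times S^1$, take $(\sigma,\theta)$, where $\theta:Z_i\to S^1$ induces the surjection and $\sigma:Z_i\to S^2$ is the Pontryagin--Thom map of a framed knot on which $\theta$ has degree $e$.

Two primitive maps of degree $e$ can be combined to a map of connected sums, by the following standard argument (cf.\ \cite{RW}). After a based homotopy, the preimage under $u_i$ of a small ball $B_i$ around the base point is a union of balls mapped homeomorphically, one of which contains the base point. By primitivity, we can join the others to this one by disjoint arcs whose images are homotopic, relative to their ends, into $\del B_i$. After a homotopy, thin tubes around the arcs are mapped into $\del B_i$. The balls and tubes form a ball $B_i'$, and we obtain maps
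\[
(Z_i-\Int B_i',\del B_i')\longrightarrow(P_i-\Int B_i,\del B_i)
\]
of degree $e$. For $i=1,2$ the boundary maps are homotopic, so they glue to a map of degree $e$ inducing $u_{1*}*u_{2*}$. Continue inductively, put $F=F_1\natural\cdots\natural F_s$, and apply Lemma \ref{lem:null}.
\end{proof}

Next we describe the periodic manifold. Write $F$ as a disk $D$ with bands $b_1,\dots,b_r$, and let $x_1,\dots,x_r$ be the corresponding generators of $\pi_1(M)$. Choose $v\in\Int D$ and an arc $\rho\subset D$ from $v$ to $\del F$. Let $C\subset Z$ be the binding, and let $V=\{v\}\times S^1$, where $S^1=\R/\Z$. The intersection number with $\rho$ and the projection to $S^1$ define a $\Z^2$-cover
\[
X=\widetilde F\times\R\longrightarrow(\Int F-\{v\})\times S^1=Z-(C\cup V).
\]
Let $q:X\to M$ be its composite with $h$. The open surface $\widetilde F$ is the strip $\R\times(0,1)$ with a copy of the bands $b_1,\dots,b_r$ attached along each interval $(i,i+1)\times\{1\}$.

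The part of $X$ over $(i,i+1]$, including its bands, is \textit{column} $i$. The set $\widetilde F\times[j,j+1]$ is \textit{floor} $j$. The products of the bands with $\R$ are \textit{handles}. Put
\[
Q=[1,\infty)\times(0,1)\times\R,\qquad U=(\text{column }0)\cup Q .
\]
We identify $U$ with $\Int F\times\R$. The box $Q$ is divided into \textit{cells} $[i,i+1]\times(0,1)\times[j,j+1]$. On each face shared by two cells, or by a cell and column $0$, fix a short segment, called a \textit{port}. We choose the ports compatibly with translations.

\begin{lemma}\label{lem:mosaic}
There is a finite set $\mathcal K$ of framed knots in $X$, with null-homotopic images in $M$, having the following property. Let $\Lambda\subset U$ be a framed link whose components have null-homotopic images in $M$. Then Kirby moves in $U$ transform $\Lambda$ into a link each of whose components is a $\Z^2$-translate of a member of $\mathcal K$.
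\end{lemma}

\begin{proof}
Take a finite presentation of $\pi_1(M)$ on $x_1,\dots,x_r$. Let $\mathcal R$ consist of the relators, their inverses and the words $x_a^{\pm1}x_a^{\mp1}$. Regard column $0$ as a collar of its common face with $Q$, with the handles attached to the far side of the collar.

For each $u\in\mathcal R$, of length $m$, fix a framed knot $T_u$ in column $0$ and floors $0,\dots,m-1$, called a \textit{tile}. It runs alternately along a port and through a handle, uses each of these $m$ ports once, and spells $u$. Its strands are straight in the handles and form a braid in the collar. Along the ports its framing points into $Q$.

\textit{Step 1: a model for $\Lambda$.} An oriented component of $\Lambda$ spells a word $w$ as it passes through the handles. This word is freely equal to a product $w'$ of conjugates of relators and their inverses. After a finger move the component spells $w(w')^{-1}w'$, a word obtained from the empty word by successively inserting members of $\mathcal R$.

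We build a knot with the same word. Start with the boundary of a small disk in $Q$. To insert $u$, place a copy of $T_u$ on unused floors. Join the port preceding its first letter, by a band in $Q$ compatible with the orientations, to the arc of the knot at which $u$ is to be inserted. At each of its other ports attach a small disk in $Q$. The new knot is a band sum of the old one and the tile, and between any two letters it runs in $Q$.

Doing this for all components gives a link $\Lambda_0$. It is the union of the tiles and $\del\Phi$, with the interiors of the ports removed, where $\Phi\subset Q$ is a disjoint union of disks. The incidence graph of tiles and disks is a forest. Frame $\Lambda_0$ by the framings of the tiles and by $\Phi$.

\textit{Step 2: comparison with the model.} The passages of $\Lambda$ and $\Lambda_0$ through the handles correspond bijectively. Any bijection between two finite subsets of the interior of a disk is realized by an isotopy, so we can isotope $\Lambda$ until corresponding passages coincide. Insert the braids of the tiles, followed by their inverses, and push everything else into $Q$. Now $\Lambda$ and $\Lambda_0$ agree in column $0$, and their arcs in $Q$ join the same pairs of points. Hence they differ by isotopy and crossing changes in $Q$.

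Realize the crossing changes, and then the necessary changes of framing, by blow-ups. This transforms $\Lambda$ into $\Lambda_0\cup\del\Delta$, where $\Delta\subset Q$ is a disjoint union of disks with $(\pm1)$-framed boundaries, each meeting $\Lambda_0$ in one or two points. Shrink each disk to a thin neighborhood of a generic arc through these points. Then $\Phi$ and $\Delta$ intersect in finitely many clasp arcs and ribbon arcs.

\textit{Step 3: pinching.} Shrink $\Phi\cup\Delta$ to a thin neighborhood of a graph, keeping each intersection arc in a small ball which we regard as a vertex. Apart from the ports on the face of column $0$, there are finitely many kinds of vertices: ends of bands, trivalent forks, clasps and ribbon intersections. Draw a rectilinear diagram of this graph and enlarge it, so that its vertices, corners and crossings, and the half twists of its bands, lie in distinct cells. Then the surface crosses the faces of cells only in ports, and each cell contains one of finitely many fixed pictures.

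Pinch at every port that is used. Each pinch splits a component in two, since we are cutting disks and the incidence graph of Step 1 is a forest. The resulting components are tiles, small $0$-framed circles at ports, and boundaries of the pieces of surface in single cells. The last have framing $0$, except for one piece of each disk of $\Delta$, which has framing $\pm1$. Up to translation there are finitely many such framed knots, and the list does not depend on $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:link}
There is a link $L\subset M$ with null-homotopic components such that every $N$ having a primitive map of positive degree to $M$ admits a branched covering $f:N\to M$ with $B(f)\subset L$.
\end{proposition}

\begin{proof}
\textit{Step 1: the link.} Let $F^0\subset\Int F-\rho$ be a smaller copy of $F$, and put $S=F^0\times\{0\}\subset Z$. By Lemma \ref{lem:position}, we may assume that $h$ maps $S$ onto the page $F\subset M$ by the natural homeomorphism, and that $h(S)$ misses $B(h)$. Precompose $h$ with a small generic homeomorphism supported away from $S$. Then $h$ embeds $C\cup V$, and
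\[
L_0=B(h)\sqcup h(\del S)\sqcup h(C\cup V)
\]
is a link. Its components are null-homotopic, by Lemma \ref{lem:h} and because $V$ bounds a disk in $Z$.

For $a=1,\dots,r$, choose a framed knot $E_a$ in floor $0$ which passes once through the handle $b_a\times\R$ of column $1$, once backwards through that of column $0$, and through no other handle. Its image in $M$ is null-homotopic. We choose the $E_a$ so that all their translates are disjoint. Let $K_1,\dots,K_n$ be these knots together with the members of $\mathcal K$.

In a $\Z^2$-invariant metric, there is a positive lower bound for the distance between two disjoint translates of the $K_i$. So a small perturbation of the $K_i$ does not change the isotopy class of any link made of such translates. We use this freedom to put the $K_i$ in general position.

Let $A$ be the boundary connected sum of $F$ and an annulus with core $c$. Extend $K_i$ to an embedded spine of $A$ in $X$, so that $c$ goes to $K_i$ and the spine of $F$ is homotopic to a spine of a lift of $S$. By general position, $q$ embeds the disjoint union of these $n$ graphs in $M-L_0$. Thicken them to thin copies $A_i$ of $A$, such that the framing of $K_i$ is one less than that given by $A_i$. Then $q$ embeds the disjoint union of the $A_i$ in $M-L_0$. In particular, all translates of all the $A_i$ are pairwise disjoint.

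We have $\OB(A,\tau_c)=Z\#S^3=Z$, and $c$ is null-homotopic in this manifold. So we may regard $h$ as a covering $\OB(A,\tau_c)\to M$. Its restriction to the page $A$ is homotopic to $q|A_i$, because both maps kill $c$ and induce the natural homomorphism on $\pi_1(F)$. Lemma \ref{lem:position} gives branched coverings
\[
h_i:\OB(A,\tau_c)\longrightarrow M,\qquad h_i|A=q|A_i,\qquad B(h_i)\cap q(A_i)=\emptyset .
\]
Compose each $h_i$ with a small generic homeomorphism of $M$ which is fixed near $q(A_i)$. Then
\[
L=L_0\sqcup\bigsqcup_{i=1}^n\bigl(q(\del A_i)\sqcup B(h_i)\bigr)
\]
is a link. The knots $B(h_i)$ are isotopic to $B(h)$. The components of $q(\del A_i)$ are null-homotopic because $\del F$ and $q(K_i)$ are. So all components of $L$ are null-homotopic.

\textit{Step 2: the covering.} Suppose that $N$ has a primitive map of degree $d>0$ to $M$. The cyclic branched covering $\OB(F,\psi^d)\to M$ is also primitive of degree $d$. By Lemma \ref{lem:surgery}, $N$ is surgery on a link $\Lambda\subset\OB(F,\psi^d)$ whose components are null-homotopic in $M$. The complement of a product neighborhood of a page is a handlebody, so we can isotope $\Lambda$ into $\Int F\times\R=U$. By Lemma \ref{lem:mosaic}, we may assume that $\Lambda$ consists of translates of the $K_i$. We place it above floor $0$.

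Let $F_k$ be the $k$-fold cyclic cover of $F$ branched at $v$ defined by $\rho$. It is a disk with $k$ sets of bands. The quotient $X/k\Z^2$ completes to a covering
\[
p_k:\OB(F_k,\mathrm{id})\longrightarrow Z
\]
branched along $C\cup V$. Thus $h\circ p_k$ is a branched covering with branch set in $L_0$. Let $E$ be the union of the translates of $E_1,\dots,E_r$ in floor $0$ which join columns $i-1$ and $i$, for $1\le i\le k-1$. The translates of the surfaces $A_i$ belonging to the components of $\Lambda\cup E$ lie in a range of floors independent of $k$. Choose $k$ so large that $\Lambda$ lies in columns $0,\dots,k-1$ and that at least $d$ integer levels of $\R/k\Z$ lie outside this range.

At each of these $d$ levels, graft the identity covering of $M=\OB(F,\psi)$ along the lift of $S$ in column $0$. For each component of $\Lambda\cup E$ which is a translate of $K_i$, graft $h_i$ along the corresponding translate of $A_i$. These surfaces are disjoint and miss $R(h\circ p_k)$. We obtain a branched covering $N'\to M$ with branch set in $L$.

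\textit{Step 3: the total space.} By Section \ref{sec:graft}, $N'$ is surgery on $\Lambda\cup E$ in $\OB(F_k,\psi^d)$, where $\psi$ acts in column $0$. The cocore of a band of column $k-1$ sweeps out a sphere, which meets $\Lambda\cup E$ in exactly one point, on a component of $E$. The union of this component and the sphere has a punctured $S^2\times S^1$ as a regular neighborhood, and the surgery turns the neighborhood into a ball. So this surgery deletes the band from the page, and leaves the rest of the link in place.

Cancel in this way the bands of columns $k-1,k-2,\dots,1$. What remains is surgery on $\Lambda$ in $\OB(F,\psi^d)$. Therefore $N'\cong N$.
\end{proof}

The last lemma passes from links to knots.

\begin{lemma}\label{lem:knot}
Let $L\subset M$ be a link with null-homotopic components. There is a simple branched covering $g:M\to M$ whose branch set is a hyperbolic knot $K$ and such that $L\subset g^{-1}(K)-R(g)$.
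\end{lemma}

\begin{proof}
Let $m$ be the number of components of $L$. Homotope $h$ so that it is the inclusion on a page. Cut $M$ along $F$ and insert $j$ copies of $Z$ cut along this page, each mapped by $h$. This gives a self-map of $M$ of degree $n=1+j\deg h$ which induces the identity on $\pi_1(M)$. Take $n\ge2m+4$. By Lemma \ref{lem:null}, the map is homotopic to a simple branched covering $g$ whose branch set is a null-homotopic knot $K$. We modify $g$ by free crossing changes.

\textit{Step 1: lifts of degree one.} Number the sheets near a short arc of $K$ so that the meridian acts by $(1\,2)$. Going once around $K$ permutes the unramified lifts of this arc by a permutation $\lambda$ of $\{3,\dots,n\}$. Let $I$ and $J$ be two-element subsets of $\{3,\dots,n\}$. By $(*)$, there is an arc joining two points of the short arc whose transport takes $I$ to $\{1,2\}$ and $\{1,2\}$ to $J$. A crossing change along it is free, and multiplies $\lambda$ by the transpositions of $I$ and $J$. So we can make $\lambda$ trivial or a transposition.

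Now at least $n-4$ components of $g^{-1}(K)-R(g)$ are mapped homeomorphically onto $K$. Let $L'$ consist of $m$ of them. They are null-homotopic, since $K$ is and $g_*$ is injective. Thus $L'$ and $L$ differ by isotopy and crossing changes. Near a point of $K$, call a sheet \textit{special} if it contains $L'$ or $R(g)$. There are $m+2$ special sheets.

\textit{Step 2: crossing changes of $L'$.} Consider a crossing change of $L'$ along an arc $\delta$. We may assume that $\gamma=g(\delta)$ is an embedded arc meeting $K$ only in its ends. Let $o$ be an interior point of $\delta$, and let $a,b$ be two other points in the fiber of $o$. By $(*)$, there is a path from $g(o)$ to a point near $K$ whose transport takes $a,b$ to the two ramified sheets and $o$ to a sheet which is not special. The lasso around $K$ along this path has monodromy $(a\,b)$. For a generic path, its lift at $o$ bounds a thin disk disjoint from $L'$. So inserting the lasso into $\gamma$ changes $\delta$ only by an isotopy in the complement of $L'$.

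The transpositions $(a\,b)$ generate the stabilizer of $o$. Hence we can arrange that the transport along $\gamma$ takes every special sheet, except that of $\delta$, to a sheet which is not special. A crossing change of $K$ along $\gamma$ is then free. The lifts which exchange ends do not belong to $L'$, and the only sheet containing two strands of $L'$ is that of $\delta$. So we can realize the given crossing change of $L'$, without any other change to $L'$. Repeating this, and precomposing $g$ with a homeomorphism isotopic to the identity, we obtain $L'=L$.

\textit{Step 3: hyperbolicity.} By $(*)$, there is an arc $\gamma$ from $K$ to itself whose transport takes all special sheets to sheets which are not special. By Theorem \ref{thm:myers}(1), a homotopy in the exterior of $K$ makes the exterior $E'$ of $K\cup\gamma$ excellent. This does not change the transport.

Let $O$ bound a thin disk containing $\gamma$ and meeting $K$ in the ends of $\gamma$. Cutting the exterior of $K\cup O$ along the resulting pair of pants gives $E'$. The genus two surface $\del E'$ is incompressible, and is divided along essential curves into the two copies of the pants and three annuli. By Theorem \ref{thm:myers}(2) and Thurston's hyperbolization theorem, $K\cup O$ is hyperbolic. By his Dehn filling theorem, inserting sufficiently many full twists along $O$ makes $K$ hyperbolic. These twists are free crossing changes, and they do not change the isotopy class of $L$.
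\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (3), and (3) implies (4).

Assume (1). Every finite cover of $M$ is a connected sum of copies of $S^2\times S^1$ and of covers of the spherical summands of $M$. So only finitely many oriented prime manifolds occur, say $s$, and their multiplicities assign a vector in $\Z_{\ge0}^s$ to each finite cover. By Dickson's lemma, a subset of $\Z_{\ge0}^s$ has finitely many minimal elements. Hence there are finite covers $M_1,\dots,M_t$ of $M$ such that every finite cover has some $M_i$ as an oriented connected summand.

Let $L_i\subset M_i$ be the link of Proposition \ref{prop:link}. After small isotopies, the $L_i$ project homeomorphically onto disjoint links in $M$. Their union $L$ has null-homotopic components. Let $g$ and $K$ be given by Lemma \ref{lem:knot}.

Let $N\to M$ have positive degree. The image of $\pi_1(N)$ has finite index, so the map lifts to a primitive map to a finite cover of $M$. Collapsing this cover onto a summand $M_i$ gives a primitive map $N\to M_i$ of positive degree. Proposition \ref{prop:link}, followed by the projection $M_i\to M$, gives a branched covering $f:N\to M$ with $B(f)\subset L$. Then $g\circ f$ is a branched covering with branch set exactly $K$. This proves (2).

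Finally, suppose that (1) fails, so that $M$ has an aspherical summand $P$. Put $G=\pi_1(M)$, and choose a prime $p$ such that $G$ has no element of order $p$. The manifold $N=M\#L(p,1)$ dominates $M$. We show that it is not a branched cover of $M$.

A branched covering would lift to a primitive branched covering $f:N\to M'$, where $M'$ is a finite cover of $M$. The homomorphism $f_*$ kills $\pi_1(L(p,1))$, so it induces a surjection $\phi$ from $G$ to the finite index subgroup $G'=\pi_1(M')$. By Theorem \ref{thm:hirshon}, the kernel of $\phi$ is finite. Since $G$ has the nontrivial torsion-free group $\pi_1(P)$ as a free factor, it has no nontrivial finite normal subgroup. Thus $\phi$ is an isomorphism, and
\[
\phi_*[M]=(\deg f)\,[M']\in H_3(G';\Z).
\]
The class $[M]\in H_3(G;\Z)$ is indivisible, because it maps to a generator of $H_3(\pi_1(P);\Z)\cong\Z$. So $\deg f=1$, and $f$ is a homeomorphism. This is impossible, since $\pi_1(N)$ has an element of order $p$. Hence (4) fails.
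\end{proof}

\begin{remark}
One can weaken universality by asking for one link which serves only for those $N$ that are already branched covers of $M$. If $M$ has positive simplicial volume, this is still impossible. Indeed, $M\#M\#L(p,1)$ is the double cover branched along a $(2,p)$-torus link in a ball. Its simplicial volume is twice that of $M$, so its maps to $M$ have degree at most $2$, and a fixed link has only finitely many covers of such degree. We do not treat this weaker notion for manifolds such as the $3$-torus.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
If $S^2\times S^1$ is a branched cover of $M$, then $\pi_1(M)$ is virtually cyclic. By the prime decomposition and geometrization, $M$ is in the list.

Conversely, every $N$ dominates $S^3$, and hence every spherical manifold. If $b_1(N)>0$, a map $(\sigma,\theta)$ as in the proof of Lemma \ref{lem:h} shows that $N$ dominates $S^2\times S^1$, which double covers $\RP^3\#\RP^3$. Now apply Theorem \ref{thm:main}.
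\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rp3}]
Write $M=\RP^3\#\RP^3$ as the quotient of $S^2\times S^1$ by $(x,z)\mapsto(-x,\bar z)$. Since $M$ has an orientation reversing homeomorphism, Theorem \ref{thm:main} reduces the corollary to deciding when there is a map $N\to M$ of nonzero degree. Such a map exists if $b_1(N)>0$, so assume $b_1(N)=0$.

The class $u\in H^1(M;\Z/2)$ of the double cover $S^2\times S^1$ is pulled back from $\RP^2$, so $u^3=0$. If $f:N\to M$ has nonzero degree, put $w=f^*u$. Then $w^3=0$, and the pulled back double cover maps to $S^2\times S^1$ with nonzero degree. So this cover has $b_1>0$, and in particular $w\ne0$.

Conversely, let $w$ be as in (2), with double cover $N_w$, deck involution $\iota$ and associated real line bundle $\ell$. The obstruction to a nowhere zero section of $\ell\oplus\ell\oplus\ell$ lies in the twisted cohomology group $H^3(N;\Z_w)\cong\Z/2$. It is detected by its reduction modulo $2$, which is $w^3=0$. So there is a map $\sigma:N_w\to S^2$ with $\sigma\circ\iota=-\sigma$.

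Since $b_1(N)=0$, the involution acts by $-1$ on $H^1(N_w;\Z)\neq0$. Choose an essential map $\theta_0:N_w\to S^1$ and put $\theta=\theta_0\cdot\overline{\theta_0\circ\iota}$. Then $\theta$ is essential and $\theta\circ\iota=\bar\theta$. Hence $(\sigma,\theta)$ descends to a map $N\to M$.

If this map has degree zero, choose a knot $\gamma\subset N_w$, disjoint from $\iota(\gamma)$, on which $\theta$ has degree $a\ne0$. By an equivariant homotopy, make $\sigma$ constant on a tubular neighborhood of $\gamma$. Replace it there by a map of degree one on each meridian disk, and make the corresponding change near $\iota(\gamma)$. Both involutions preserve orientation, so the two changes contribute equally, and the new map has degree $\pm2a\neq0$.
\end{proof}

The condition $w^3=0$ cannot be dropped. The group of $\RP^3\#L(4,1)$ surjects onto $\Z/2*\Z/2$, but its only double cover with $b_1>0$ has $w^3\ne0$. So $\RP^3\#L(4,1)$ is not a branched cover of $\RP^3\#\RP^3$.

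\end{document}
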